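\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title[Caustics by reflection]{The caustics by reflection in ellipsoids and a characterization of ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that ellipses are the only ovals in which the successive caustics of a point source all have four cusps, and that in every other oval the number of cusps grows at least linearly with the number of reflections. This settles two conjectures of Bor and Tabachnikov. For ellipsoids of any dimension we determine the corank one singularities of all these caustics.
\end{abstract}
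\maketitle

\section{Introduction}

Place a point source of light $O$ inside a convex mirror. After $n$ reflections each ray from $O$ runs along some line, and the envelope of these lines is called the {\it $n$-th caustic by reflection} of $O$. Whole lines are used, so the caustic may leave the mirror. In the plane it is regarded as a closed curve in the projective plane. It is the billiard counterpart of the conjugate locus. For general facts on billiards, see \cite{Ta}.

Caustics in the plane were studied in detail by Cayley \cite{C}, and later by means of singularity theory \cite{BGG}. On the Riemannian side, Jacobi asserted that the conjugate locus of a general point on an ellipsoid has four cusps. This was proved by Itoh and Kiyohara \cite{IK1}, who went on to describe the cut loci \cite{IK2} and the first conjugate loci \cite{IK3} on ellipsoids of higher dimension.

Bor and Tabachnikov \cite{BT} carried the question over to billiards. They showed that every caustic of a generic source in an oval has at least four cusps, and they made two conjectures. The first says that in an ellipse every caustic of a source other than a focus has exactly four cusps. The second says that in any other oval some caustic has more than four. Bor, Spivakovsky and Tabachnikov \cite{BST} proved the first conjecture for circles. For ellipses they located four cusps, on the rays tangent to the two confocal conics through $O$, without excluding further ones. The case $n=1$ is treated in \cite{BGG} and, including the type of the cusps, in the recent paper of Uskova \cite{U}. We know of no earlier result on the second conjecture.

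In this paper we prove both conjectures, the second in a stronger form, and we extend the first to all dimensions. By an {\it oval} we mean a bounded convex plane domain whose boundary is smooth and has positive curvature. A {\it diameter} is a chord of maximal length. The results are these.
\begin{itemize}
\item[(1)] In an ellipsoid in $\R^d$, for a general source and any $n\ge1$, each simple focal point is a regular point or a cuspidal edge point of its branch of the $n$-th caustic. In particular there are no swallowtails. The rays which produce the cuspidal edges do not depend on $n$.
\item[(2)] In an ellipse, for any source other than a focus and any $n\ge1$, the $n$-th caustic has exactly four cusps, and they are ordinary.
\item[(3)] In an oval which is not an ellipse, let $O$ be any point off a diameter. Then there is $c>0$ such that the $n$-th caustic of $O$ has at least $cn$ cusps for all large $n$.
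\end{itemize}
Thus a single source suffices to recognize an ellipse. Multiple focal points, which occur only for $d\ge3$, are not classified here.

The plan for (1) and (2) comes from \cite[\S\S4--5]{IK2}. There the values of the first integrals serve as coordinates on the sphere of initial directions. The Jacobi field belonging to each coordinate is shown to stay in its own line field, and a derivative with respect to that coordinate is shown to be nonzero by writing it as a sum of terms of one sign. We apply this to one more derivative, the velocity of the focal point. In place of the hyperelliptic integrals of \cite{IK2} we obtain a sum of squares, with one term for each reflection. For (3) we show that a caustic with few cusps forces an invariant curve of the billiard map with rotation number $1/2$, dual to a convex set. That such a curve exists only for ellipses is essentially a theorem of Innami \cite{In}; see also Arnold and Bialy \cite{AB}. We include the short proof.

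The tables and their billiard maps are described in \S2. In \S3 we decouple the Jacobi fields in an ellipsoid, and in \S4 we derive the sum of squares. In \S5 we construct the rays needed for a general oval. The main result, Theorem \ref{thm:main}, is stated in \S6, and its proof occupies \S\S6--7.

\subsection*{Preliminary remarks and notation}
A {\it ray} is an oriented line. We write it as $(x,u)$, where $x$ is any of its points and $u$ is its unit direction. A family $(x(s),u(s))$ is called {\it developable} if there is a smooth unit vector $V(s)\perp u(s)$ such that
\begin{equation}\label{eq:dev}
u'=\alpha V,\qquad x'=\beta V+\gamma u
\end{equation}
for some functions $\alpha,\beta,\gamma$. For such a family we put
\begin{equation}\label{eq:kappa}
\kappa=\beta\alpha'-\alpha\beta'+\gamma\alpha^2 .
\end{equation}
Replacing $x$ by $x+w(s)u$ changes $(\beta,\gamma)$ into $(\beta+w\alpha,\gamma+w')$ and leaves $\kappa$ unchanged. Hence $\kappa=0$ for rays through a fixed point. Also, where $\alpha\ne0$, the focal point $F=x-(\beta/\alpha)u$ satisfies
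\begin{equation}\label{eq:focal}
F'=\alpha^{-2}\kappa\,u .
\end{equation}

In the plane, $(\varphi,p)$ denotes the ray with direction $(-\sin\varphi,\cos\varphi)$ on which $\ip{x}{(\cos\varphi,\sin\varphi)}=p$. Every family is developable, and
\begin{equation}\label{eq:plane}
\kappa=\varphi'p''-p'\varphi''+p\varphi'^3=\det(\Lambda,\Lambda',\Lambda''),
\quad \Lambda=(\cos\varphi,\sin\varphi,p).
\end{equation}
If $(\varphi',p')\ne0$, then $\Lambda$ represents a regular curve in the dual projective plane, and the envelope is its dual curve. So the envelope is regular where $\kappa\neq0$, and it has an ordinary (semicubical) cusp at a simple zero of $\kappa$. This holds also at infinity.

The envelope reverses its direction wherever $\kappa$ changes sign. By the {\it number of cusps} $\nu_n(O)$ we mean the number, possibly infinite, of sign changes of $\kappa$ along the closed family of rays from $O$ after $n$ reflections.

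\section{Billiard tables}

Let $A$ be a positive definite symmetric matrix, and let $\Omega=\{x\in\R^d\mid\ip{Ax}{x}<1\}$, $d\ge2$. Put
\[
M(x)=A^{-1}-x\otimes x .
\]
This matrix is positive definite for $x\in\Omega$, and its adjugate is
\begin{equation}\label{eq:adj}
\operatorname{adj}M(x)=\frac{(1-\ip{Ax}{x})A+Ax\otimes Ax}{\det A}.
\end{equation}
For a ray $(x,u)$ meeting $\Omega$, let $\Pi$ be the orthogonal projection onto $u^\perp$, and define
\[
L=L(x,u)=\Pi M(x)|_{u^\perp}.
\]
The operator $L$ does not depend on the choice of $x$ on the ray, so it is positive definite. It is Moser's matrix \cite{Mo}. Its eigenvalues are the parameters of the confocal quadrics tangent to the ray, and they play the part of the numbers $b_i$ of \cite{IK2}. The next lemma is classical.

\begin{lemma}\label{lem:int}
Suppose that the ray $(x,u)$ leaves $\Omega$ at $x\in\partial\Omega$. Put $N=Ax$ and $J=\ip{N}{u}>0$, and let $R$ be the reflection in $N^\perp$. Then
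\[
M(x)N=0,\qquad L(x,Ru)=RL(x,u)R,\qquad \det L=J^2/\det A .
\]
In particular, $J$ and the eigenvalues of $L$ are constant along each orbit.
\end{lemma}
\begin{proof}
The first formula is immediate. It shows that $R$ commutes with $M(x)$, which gives the second. The third follows from \eqref{eq:adj} and $\det L=\ip{\operatorname{adj}M(x)\,u}{u}$.
\end{proof}

We call $O\in\Omega$ {\it general} if the eigenvalues of $M(O)$ are distinct, and we then denote its unit eigenvectors by $e_1,\dots,e_d$. They are the normals to the confocal quadrics through $O$. For $d=2$, a point is general unless it is a focus; the center of a circle counts as a focus.

Next let $\Omega$ be an oval. We denote by $q(\psi)$ the boundary point with outer normal $(\cos\psi,\sin\psi)$. The rays meeting $\overline\Omega$ form a closed annulus $\A$ in the cylinder $(\R/2\pi\Z)\times\R$ with coordinates $(\varphi,p)$. The billiard map $T$ is a homeomorphism of $\A$ and a diffeomorphism of its interior. It preserves the area $d\varphi\,dp$, and it is the identity on $\partial\A$; see \cite{Ta}.

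A ray which hits $q(\psi)$ at the angle $\delta\in(0,\pi)$ has $\varphi=\psi-\delta$, and the reflected ray has $\varphi=\psi+\delta$. This rule defines a lift $\tilde T$ of $T$ to the closed strip covering $\A$. The lift increases $\varphi$ by an amount in $[0,2\pi]$.

\section{Jacobi fields}

In this section and the next, $\Omega$ is an ellipsoid. The following form of the mirror equation says that each eigenvector of $L$ carries its own Jacobi fields, as in \cite[Proposition 5.1]{IK2}.

\begin{prop}\label{prop:jac}
Let $(x(s),u(s))$ be a family of rays leaving $\Omega$ at the points $x(s)$. Suppose that \eqref{eq:dev} holds at some $s$, where $V$ is a unit eigenvector of $L$ with eigenvalue $b$. Then, at this $s$:
\begin{enumerate}
\item $N'=\zeta N+(\beta/b)V$ for some number $\zeta$.
\item The reflected family $(x,Ru)$ satisfies \eqref{eq:dev} with the eigenvector $RV$, the same $\beta$ and $\gamma$, and with $\alpha$ replaced by
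\[
\alpha_+=\alpha-m\beta,\qquad m=\frac{2J}{b|N|^2}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Put $\zeta=\ip{N'}{u}/J$ and $y=N'-\zeta N$, so that $y\in u^\perp$. Since $M(x)N=0$ and $\ip{Ax}{x'}=0$, we have
\[
M(x)y=M(x)Ax'=x' .
\]
Hence $Ly=\beta V$ and $y=(\beta/b)V$. This is (1).

The vector $x'$ is tangent to the mirror, so $x'=Rx'=\beta RV+\gamma Ru$. Differentiating $R=I-2N\otimes N/|N|^2$, we find
\[
RR'u=-\frac{2}{|N|^2}\bigl(JN'-\ip{N'}{u}N\bigr)=-\frac{2J}{|N|^2}\,y=-m\beta V .
\]
Therefore $(Ru)'=R(u'+RR'u)=(\alpha-m\beta)RV$.
\end{proof}

Fix $O\in\Omega$. For $u\in S^{d-1}$, let $x_n(u)$ be the $n$-th reflection point of the ray $(O,u)$. Let $u_n(u)$ be the direction after that reflection, and let $l_n(u)$ be the length of the path from $O$ to $x_n(u)$. The $n$-th caustic is the set of critical values of
\[
E_n:S^{d-1}\times\R\to\R^d,\qquad E_n(u,t)=x_n(u)+(t-l_n(u))\,u_n(u).
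\]
A focal point is {\it simple} if it comes from a critical point of corank one.

\begin{cor}\label{cor:diff}
Let $V\in u^\perp=T_uS^{d-1}$ be a unit eigenvector of $L(O,u)$ with eigenvalue $b$, and let $V^{(n)}$ be its image under the $n$ reflections. Then
\[
dE_n(\partial_t)=u_n,\qquad dE_n(V)=\bigl(\beta+(t-l_n)\alpha\bigr)V^{(n)},
\]
where the pair $(\alpha,\beta)\ne(0,0)$ depends on $V$ only through $b$.
\end{cor}
\begin{proof}
At $O$ we have $(\alpha,\beta)=(1,0)$. A free path of length $l$ changes $(\alpha,\beta)$ into $(\alpha,\beta+l\alpha)$, and a reflection changes it into $(\alpha-m\beta,\beta)$. Both maps are invertible. The component of $dE_n(V)$ along $u_n$ vanishes, because $\ip{dx_n}{u_n}=dl_n$ by the first variation formula.
\end{proof}

\section{A monotonicity formula}

Let $O$ be general, and consider an open set of directions on which an eigenvalue $b$ of $L(O,u)$ is simple. Locally there is a smooth unit eigenvector field $V$. Let $u(s)$ be an integral curve of it, so that $u'=V$.

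By Proposition \ref{prop:jac}, the family $(O,u(s))$ remains developable after $n$ reflections. Let $\kappa_n(s)$ be its function \eqref{eq:kappa}. Let $\beta_j$ and $N_j$ be the values of $\beta$ and $N$ at the $j$-th reflection point.

\begin{prop}\label{prop:mono}
For every $n\ge1$,
\begin{equation}\label{eq:sum}
\kappa_n=\frac{3J\,b'}{b^2}\sum_{j=1}^n\frac{\beta_j^2}{|N_j|^2},
\end{equation}
and the sum is positive. The function $\kappa_n$ vanishes exactly when $V$ is one of $\pm e_1,\dots,\pm e_d$, and all its zeros are simple.
\end{prop}

We need one lemma on the source and one on a single reflection.

\begin{lemma}\label{lem:source}
Along $u(s)$ we have $J'/J=b'/(2b)$. The derivative $b'$ vanishes exactly when $V$ is an eigenvector of $M(O)$, and there $b''\ne0$.
\end{lemma}
\begin{proof}
Write $M=M(O)$ and
\begin{equation}\label{eq:MV}
MV=bV+gu .
\end{equation}
We have $\ip{V'}{V}=0$ and $\ip{V'}{u}=-1$. Since $b=\ip{MV}{V}$, it follows that $b'=-2g$. Thus $b'=0$ if and only if $V$ is an eigenvector of $M$.

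At such a point, differentiation of \eqref{eq:MV} gives $(M-b)V'=g'u$. The kernel of $M-b$ is $\R V$, because $O$ is general, while $V'$ is nonzero and orthogonal to $V$. Hence $g'\ne0$.

Finally, apply $M^{-1}$ to \eqref{eq:MV} and take the inner product with $u$. This gives $b\ip{M^{-1}u}{V}=-g\ip{M^{-1}u}{u}$. Since $\det L=\det M\cdot\ip{M^{-1}u}{u}$, we obtain $(\log\det L)'=-2g/b=b'/b$. Now use Lemma \ref{lem:int}.
\end{proof}

\begin{lemma}\label{lem:jump}
Suppose that the hypothesis of Proposition \ref{prop:jac} holds for all $s$. Then the function $\kappa_+$ of the reflected family satisfies
\[
\kappa_+-\kappa=m\beta^2\Bigl(\frac{J'}{J}+\frac{b'}{b}\Bigr).
\]
\end{lemma}
\begin{proof}
Put $\eta=\ip{N}{V}/J$. From $\ip{N}{x'}=0$ we get $\gamma=-\eta\beta$. Therefore \eqref{eq:kappa} and $\alpha_+-\alpha=-m\beta$ give
\begin{equation}\label{eq:jump}
\kappa_+-\kappa=-m'\beta^2+m\beta^2\eta(\alpha+\alpha_+).
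\end{equation}
By Proposition \ref{prop:jac} (1) we have $J'/J=\zeta+\alpha\eta$, and
\[
\frac{(|N|^2)'}{|N|^2}=2\zeta+m\beta\eta=\frac{2J'}{J}-\eta(\alpha+\alpha_+).
\]
Consequently
\[
\frac{m'}{m}=\frac{J'}{J}-\frac{b'}{b}-\frac{(|N|^2)'}{|N|^2}
=-\frac{J'}{J}-\frac{b'}{b}+\eta(\alpha+\alpha_+).
\]
Substituting this in \eqref{eq:jump}, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
We have $\kappa_0=0$, and the functions $b(s)$ and $J(s)$ are the same at all reflections. By the two lemmas, the $j$-th reflection adds
\[
\frac32\,m\beta_j^2\,\frac{b'}{b}=\frac{3J\,b'}{b^2}\,\frac{\beta_j^2}{|N_j|^2}
\]
to $\kappa$. This proves \eqref{eq:sum}. The sum is positive because $\beta_1=l_1>0$. The statement on the zeros now follows from Lemma \ref{lem:source}.
\end{proof}

\section{Rays starting at one point of an oval}

Let $\Omega$ be an oval, and let $O\in\Omega$ be a point off a diameter. A diameter is normal to the boundary at both ends. After a rotation we may therefore assume that its ends are $q(0)$ and $q(\pi)$, and that it separates $O$ from the arc $q((0,\pi))$.

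Let $C_0\subset\A$ be the arc formed by the rays from $O$ to the points $q(\psi)$, $0\le\psi\le\pi$. Lift it to $\tilde C_0$ by requiring $\psi-\pi<\varphi<\psi$, and put
\[
C_n=T^nC_0,\qquad \tilde C_n=\tilde T^n\tilde C_0 .
\]
These are regular embedded arcs.

\begin{prop}\label{prop:rays}
\begin{enumerate}
\item $C_n\cap TC_n=\emptyset$ for every $n$.
\item There is $\varepsilon_0>0$ with the following property. If $n\ge1/\varepsilon_0$ and $|X-\pi n|\le\varepsilon_0n$, then there are a point $P_X\in\tilde C_n$ and a number $\omega$ with $|\omega-X/n|\le\pi/n$ such that $X-\pi<\varphi(P_X)<X$ and
\begin{equation}\label{eq:back}
\bigl|\varphi(\tilde T^{-j}P_X)-\varphi(P_X)+j\omega\bigr|\le13\pi\qquad(0\le j\le n).
\end{equation}
\end{enumerate}
\end{prop}

The proof uses Aubry--Mather theory. A sequence $(\psi_j)$ is {\it admissible} if its steps $\psi_{j+1}-\psi_j$ lie in $[0,2\pi]$. Its length is that of the polygon with vertices $q(\psi_j)$. A finite admissible sequence is {\it maximal} if it is longest among those with the same ends and the same number of steps. An infinite one is maximal if all its finite pieces are. We use the following standard facts; see \cite{Ba}, \cite{MF}.
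\begin{itemize}
\item[(a)] A maximal sequence with $0<\psi_n-\psi_0<2\pi n$ has all its steps in $(0,2\pi)$ and is a billiard orbit. Limits of maximal sequences are maximal.
\item[(b)] If $(\psi_j)$ and $(\chi_j)$ are maximal, $\psi_0<\chi_0$ and $\psi_n<\chi_n$, then $\psi_j\le\chi_j$ for $0\le j\le n$.
\item[(c)] For each $\omega\in(0,2\pi)$ there is a maximal sequence $(\chi_j)_{j\in\Z}$ with $|\chi_j-\chi_0-j\omega|<2\pi$ for all $j$.
\end{itemize}
Let $\psi_0,\dots,\psi_n$ be maximal, with mean step $\omega=(\psi_n-\psi_0)/n\in(0,2\pi)$. Translate the sequence in (c) by a multiple of $2\pi$ so that $2\pi<\chi_0-\psi_0\le4\pi$. Then (b) applies and gives $\psi_j\le\psi_0+j\omega+6\pi$. Together with the similar lower bound, this yields
\begin{equation}\label{eq:linear}
|\psi_j-\psi_0-j\omega|\le6\pi\qquad(0\le j\le n).
\end{equation}

\begin{lemma}\label{lem:start}
Consider maximal sequences with $\psi_0=0$, whose numbers of steps tend to infinity and whose mean steps tend to $\pi$. Then their first steps tend to $\pi$. The same holds if $\psi_0=\pi$.
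\end{lemma}
\begin{proof}
It is enough to treat $\psi_0=0$. If the assertion fails, then a subsequence converges to a maximal sequence $(\psi_j)_{j\ge0}$ with $\psi_1\ne\pi$. By \eqref{eq:linear} it satisfies $|\psi_j-j\pi|\le6\pi$.

Let $\ell_j$ be the length of the chord from $q(\psi_j)$ to $q(\psi_{j+1})$, and let $\ell_*$ be the length of a diameter. Compare $\psi_0,\dots,\psi_k$ with the sequence which begins with $0,\pi,\dots,(k-6)\pi$ and then reaches $\psi_k$ in six equal steps. This gives
\[
\sum_{j<k}(\ell_*-\ell_j)\le6\ell_* .
\]
Hence $\ell_j\to\ell_*$. Every diameter has step $\pi$, so by compactness $\psi_{j+1}-\psi_j\to\pi$.

Now put $\chi_0=0$, $\chi_1=\pi$ and $\chi_{j+2}=\psi_j+2\pi$. The first $k$ steps of $(\chi_j)$ have total length at least that of the first $k$ steps of $(\psi_j)$. The law of reflection fails at $\chi_2$, because $\psi_1\ne\pi$. So by moving $\chi_2$ we gain a positive length independent of $k$. On the other hand $\chi_k-\psi_k\to0$, so replacing $\chi_k$ by $\psi_k$ costs a length tending to zero. For large $k$ this contradicts the maximality of $(\psi_j)$.
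\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rays}]
A ray of $C_0$ passes through $O$ again after one reflection only if it is reflected straight back. It then leaves $\Omega$ strictly on the same side of the diameter as $O$, so it does not belong to $C_0$. Thus $C_0\cap TC_0=\emptyset$, and (1) follows.

For (2), maximize the sum of $|O-q(\psi_0)|$ and the length of $\psi_0,\dots,\psi_n$, over admissible sequences with $0\le\psi_0\le\pi$ and $\psi_n=X$. A maximizer is a maximal sequence, and its mean step $\omega$ satisfies $|\omega-X/n|\le\pi/n$.

By the position of $O$, the derivative of $|O-q(\psi)|$ is positive at $\psi=0$ and negative at $\psi=\pi$. Suppose that $\psi_0$ is $0$ or $\pi$. By Lemma \ref{lem:start}, the first chord is arbitrarily close to the diameter when $\varepsilon_0$ is small. The derivative of its length with respect to $\psi_0$ is then arbitrarily small. Moving $\psi_0$ into $(0,\pi)$ would thus increase the sum.

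Hence $0<\psi_0<\pi$, and the law of reflection holds at $q(\psi_0)$ as well. Let $P_X\in\tilde C_n$ be the ray containing the last chord. We have
\[
\psi_{n-j}-\pi<\varphi(\tilde T^{-j}P_X)<\psi_{n-j}\qquad(0\le j\le n),
\]
so \eqref{eq:back} follows from \eqref{eq:linear}.
\end{proof}

\section{Caustics (1)}

Recall that a map germ $\R^d\to\R^d$ is a {\it fold} or a {\it cusp} if, in suitable coordinates, it has the form
\[
(y_1^2,y_2,\dots,y_d)\qquad\text{or}\qquad(y_1^3+y_1y_2,y_2,\dots,y_d),
\]
respectively. Its critical values form a smooth hypersurface in the first case and a cuspidal edge in the second.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Let $\Omega$ be an ellipsoid in $\R^d$, let $O\in\Omega$ be general, and let $n\ge1$. At a critical point $(u,t)$ of $E_n$ of corank one, the kernel of $dE_n$ is spanned by a unit eigenvector $V$ of $L(O,u)$. The germ of $E_n$ is a cusp if $V$ is one of $\pm e_1,\dots,\pm e_d$, and it is a fold otherwise.
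\item Let $\Omega$ be an ellipse, and let $O\in\Omega$ be different from the foci. For every $n\ge1$, the $n$-th caustic is a regular curve in the projective plane except for exactly four ordinary cusps. They lie on the rays with initial directions $\pm e_1,\pm e_2$.
\item Let $\Omega$ be an oval which is not an ellipse, and let $O\in\Omega$ lie off some diameter. Then
\[
\liminf_{n\to\infty}\frac{\nu_n(O)}{n}>0 .
\]
\end{enumerate}
\end{thm}

A point off a diameter of an ellipse is not a focus. So (2) and (3) give the following.

\begin{cor}
Let $O$ be a point of an oval $\Omega$ which lies off some diameter. Then $\Omega$ is an ellipse if and only if $\nu_n(O)=4$ for all $n\ge1$.
\end{cor}

We prove (1) and (2) here, and (3) in the next section.

\begin{proof}[Proof of (1)]
We use the criterion of Whitney and Morin; see \cite{SUY}. Suppose that the Jacobian of a germ is a nowhere vanishing multiple of a function $h$ with $dh\ne0$. Let $W$ be a vector field which spans the kernel of the differential along $\{h=0\}$. Then the germ is a fold if $Wh\ne0$, and it is a cusp if $Wh=0$ and $W^2h\ne0$.

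Apply Corollary \ref{cor:diff} to an orthonormal basis of eigenvectors of $L(O,u)$. Their images $V^{(n)}$, together with $u_n$, are orthonormal. So the corank is the number of basis vectors for which $\beta+(t-l_n)\alpha=0$.

If the corank is one, there is just one such vector $V$. It has $\alpha\ne0$, and its eigenvalue $b$ is simple, since equal eigenvalues give equal pairs $(\alpha,\beta)$. Hence $V$ and $r=l_n-\beta/\alpha$ are smooth functions of $u$ nearby. We may take $h=t-r(u)$ and $W=(V,0)$.

Along an integral curve of $V$, the focal point $F=E_n(u,r(u))$ has velocity $r'u_n$. By \eqref{eq:focal},
\[
Wh=-r'=-\alpha^{-2}\kappa_n .
\]
The assertion now follows from Proposition \ref{prop:mono}.
\end{proof}

\begin{proof}[Proof of (2)]
Here $L$ acts on a line, and $u(s)$ runs over the whole circle of directions. The rays after $n$ reflections form a regular closed curve, since $T$ is a diffeomorphism of the interior of $\A$. By Proposition \ref{prop:mono}, $\kappa_n$ vanishes only when $V$ is an eigenvector of $M(O)$, that is, when $u=\pm e_1,\pm e_2$. These four zeros are simple. The assertion follows from the remarks after \eqref{eq:plane}.
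\end{proof}

\section{Caustics (2)}

We keep the notation of \S5 and assume that
\begin{equation}\label{eq:few}
\liminf_{n\to\infty}\nu_n(O)/n=0 .
\end{equation}
We shall show that $\Omega$ is an ellipse. We begin with the shape of a family of rays whose envelope has no cusps.

\begin{lemma}\label{lem:graph}
Let $\Sigma$ be a compact regular embedded arc in the $(\varphi,p)$-plane, on which $\kappa\ge0$ or $\kappa\le0$ throughout. Let $[\varphi_-,\varphi_+]$ be the range of $\varphi$ on $\Sigma$. Then the part of $\Sigma$ over $(\varphi_-+\pi,\varphi_+-\pi)$ is the graph of a smooth function $f$, and $f''+f$ does not change sign.
\end{lemma}
\begin{proof}
We may assume that $\varphi_+-\varphi_->2\pi$. Say that a subarc {\it crosses} a vertical strip if its ends lie on the two sides and all its other points lie in the open strip. We first show that such a subarc is, apart from its ends, a smooth graph.

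Reversing the orientation changes the sign of $\kappa$, and so does $p\mapsto-p$. We may therefore assume that the subarc goes from left to right and that $\kappa\ge0$. Use Euclidean arc length $s\in[0,S]$, and write $(\varphi',p')=(\cos\theta,\sin\theta)$ with $\theta$ continuous.

The direction of the secant from the point $s$ to the point $t$ is a continuous function on the triangle $0\le s\le t\le S$, equal to the tangent direction on the diagonal. Off the diagonal it points to the right along the sides $s=0$ and $t=S$. Lifting its argument over the triangle, we see that $\theta$ can be chosen with both $\theta(0)$ and $\theta(S)$ in $[-\pi/2,\pi/2]$.

By \eqref{eq:plane},
\[
\theta'\ge-p\cos^3\theta .
\]
The constants $\pm\pi/2$ solve the corresponding differential equation. Hence each of the inequalities $\theta\ge\pm\pi/2$ and $\theta>\pm\pi/2$, once true, remains true for larger $s$. It follows that $|\theta|\le\pi/2$ throughout. Moreover, if $\theta(s)=\pi/2$ then the subarc is vertical on $[s,S]$, and if $\theta(s)=-\pi/2$ then it is vertical on $[0,s]$. Both are impossible for $0<s<S$. So the subarc is a graph.

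Now take a subarc crossing the strip $\varphi_-\le\varphi\le\varphi_+$, normalized in the same way. It is the graph of a function $f$, and $f''+f\ge0$ by \eqref{eq:plane}. We claim that the portion of $\Sigma$ which follows it stays in $\varphi\ge\varphi_+-\pi$.

Suppose instead that this portion reaches $\varphi=a$, where $\varphi_-<a<\varphi_+-\pi$. At the right end of the graph $\varphi$ is maximal, so $\theta=\pi/2$ there. Thus the arc continues above the graph of $f$. Being embedded, it remains above that graph until it first reaches $\varphi=a$. On the way it crosses the strip $a\le\varphi\le\varphi_+$ from right to left, along the graph of a function $f_1>f$ with $f_1''+f_1\le0$.

Put $w=f_1-f$ and take $[c,c+\pi]\subset(a,\varphi_+)$. Then
\begin{equation}\label{eq:sturm}
w(c)+w(c+\pi)=\int_c^{c+\pi}(w''+w)\sin(\varphi-c)\,d\varphi .
\end{equation}
The left side is positive and the right side is not. This proves the claim.

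The portion of $\Sigma$ which precedes the graph stays in $\varphi\le\varphi_-+\pi$. This follows from the claim by applying $\varphi\mapsto-\varphi$ and reversing the orientation.
\end{proof}

\begin{prop}\label{prop:curve}
Under the assumption \eqref{eq:few} there is a continuous $2\pi$-periodic function $f$ with the following properties.
\begin{enumerate}
\item The distribution $f''+f$ is a measure of one sign.
\item The graph $\Gamma$ of $f$ lies in $\A$, and $T\Gamma=\Gamma$.
\item The mean increase of $\varphi$ under $\tilde T$ on $\Gamma$ is $\pi$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $K$ be the maximum of $|p|$ on $\A$. Take a small $\varepsilon\in(0,\varepsilon_0)$. By \eqref{eq:few} there is $n$ with $\nu_n(O)+1\le\varepsilon^3n$. Then $\tilde C_n$ is the union of at most $\varepsilon^3n$ arcs $\Sigma$ to which Lemma \ref{lem:graph} applies.

Let $f_\Sigma$ be the function given by that lemma. Since $C_n$ is embedded in the cylinder, the difference $f_\Sigma(\varphi+2\pi)-f_\Sigma(\varphi)$ never vanishes. Its integral telescopes, so
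\begin{equation}\label{eq:gap}
\int\bigl|f_\Sigma(\varphi+2\pi)-f_\Sigma(\varphi)\bigr|\,d\varphi\le4\pi K,
\end{equation}
where we integrate over the whole interval on which the difference is defined.

Consider the numbers $X\in20\pi\Z$ with $|X-\pi n|\le\varepsilon n$. There are at least $\varepsilon n/(10\pi)-1$ of them. For each one, choose an arc $\Sigma$ containing the point $P_X$ of Proposition \ref{prop:rays}. Call $X$ {\it good} if $f_\Sigma$ is defined on $[X-6\pi,X+8\pi]$ and
\[
\int_{X-6\pi}^{X+6\pi}\bigl|f_\Sigma(\varphi+2\pi)-f_\Sigma(\varphi)\bigr|\,d\varphi\le\varepsilon .
\]
For a given $\Sigma$, the first condition fails for at most two of the numbers $X$ assigned to it. By \eqref{eq:gap}, the second fails for at most $4\pi K/\varepsilon$ of the others. So at most $\varepsilon^2n(2\varepsilon+4\pi K)$ numbers are not good. Since $n\ge\varepsilon^{-3}$, a good $X$ exists when $\varepsilon$ is small.

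Let $\varepsilon$ run through a sequence tending to zero. Each time choose a good $X$ and translate $\varphi$ by $-X$. We obtain functions $f_k$ on $[-6\pi,8\pi]$ with $|f_k|\le K$, and points $P_k$ on their graphs with $-\pi<\varphi(P_k)<0$.

Passing to a subsequence, we may assume that $\sigma(f_k''+f_k)\ge0$ for a fixed sign $\sigma$. The functions $\sigma f_k+K\varphi^2/2$ are then convex and uniformly bounded. So we may also assume that $f_k\to f$ locally uniformly on $(-6\pi,8\pi)$, and that $P_k\to P$. By the choice of $X$, the limit $f$ extends to a $2\pi$-periodic function. It satisfies (1), and its graph lies in $\A$.

For $-2\pi\le\varphi\le0$, the point $\tilde T(\varphi,f_k(\varphi))$ has its first coordinate in $[-2\pi,2\pi]$. By Proposition \ref{prop:rays} (1), it is never on the graph of $f_k$. So all these points lie on the same side of that graph. In the limit, $T\Gamma$ is contained in $\{p\ge f(\varphi)\}$ or in $\{p\le f(\varphi)\}$. Assume the former; the other case is symmetric.

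Extend $T$ by the identity to the whole cylinder, and put $U=\{p<f(\varphi)\}$. The set $U$ is connected, it misses $T\Gamma$, and it meets $TU$. Hence $U\subset TU$. Since $T$ preserves area and is the identity outside $\A$, the set $TU\setminus U$ has area zero. As $TU$ is open, this implies $TU=U$. Thus (2) holds.

Finally, $P$ lies on the graph of $f$, and the numbers $\omega$ in \eqref{eq:back} tend to $\pi$. Therefore $|\varphi(\tilde T^{-j}P)-\varphi(P)+j\pi|\le13\pi$ for all $j\ge0$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Assume \eqref{eq:few}, and let $\Gamma$ be as in Proposition \ref{prop:curve}. The restriction of $T$ to $\Gamma$ is an orientation preserving homeomorphism of a circle with rotation number $1/2$. It has no fixed point, so $\Gamma$ lies in the interior of $\A$.

It also has a point $z=(c,f(c))$ of period two. The rays $z$ and $Tz$ run along the same chord in opposite directions. Hence
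\[
f(c)+f(c+\pi)=0 .
\]
The identity \eqref{eq:sturm} holds with $f$ in place of $w$, both on $[c,c+\pi]$ and on $[c+\pi,c+2\pi]$. Since the measure $f''+f$ has one sign, it vanishes in the interior of both intervals.

Consequently the two arcs into which $z$ and $Tz$ divide $\Gamma$ consist of the rays through two points $F_1$ and $F_2$ on the line of the chord. Up to orientation, each arc contains all the lines through its point. All these lines meet $\Omega$, so $F_1,F_2\in\Omega$.

The map $T$ interchanges the two arcs. Thus, on one side of the chord, the rays from $F_1$ are reflected to $F_2$, and on the other side the rays from $F_2$ are reflected to $F_1$. By the law of reflection, the function
\[
|q(\psi)-F_1|+|q(\psi)-F_2|
\]
has derivative zero for all $\psi$. Hence $\Omega$ is an ellipse, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M. Arnold, M. Bialy, {\it Nonsmooth convex caustics for Birkhoff billiards}, Pacific J. Math. 295 (2018), 257--269.
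\bibitem{Ba} V. Bangert, {\it Mather sets for twist maps and geodesics on tori}, Dynamics Reported 1 (1988), 1--56.
\bibitem{BST} G. Bor, M. Spivakovsky, S. Tabachnikov, {\it Cusps of caustics by reflection in ellipses}, J. London Math. Soc. 110 (2024).
\bibitem{BT} G. Bor, S. Tabachnikov, {\it On cusps of caustics by reflection: billiard variations on the four vertex theorem and on Jacobi's last geometric statement}, Amer. Math. Monthly 130 (2023), 454--467.
\bibitem{BGG} J. W. Bruce, P. J. Giblin, C. G. Gibson, {\it On caustics of plane curves}, Amer. Math. Monthly 88 (1981), 651--667.
\bibitem{C} A. Cayley, {\it A memoir upon caustics}, Phil. Trans. Roy. Soc. London 147 (1857), 273--312.
\bibitem{In} N. Innami, {\it Geometry of geodesics for convex billiards and circular billiards}, Nihonkai Math. J. 13 (2002), 73--120.
\bibitem{IK1} J. Itoh, K. Kiyohara, {\it The cut loci and the conjugate loci on ellipsoids}, Manuscripta Math. 114 (2004), 247--264.
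\bibitem{IK2} J. Itoh, K. Kiyohara, {\it The cut loci on ellipsoids and certain Liouville manifolds}, Asian J. Math. 14 (2010), 257--290.
\bibitem{IK3} J. Itoh, K. Kiyohara, {\it The structure of the conjugate locus of a general point on ellipsoids and certain Liouville manifolds}, Arnold Math. J. 7 (2021), 31--90.
\bibitem{MF} J. N. Mather, G. Forni, {\it Action minimizing orbits in Hamiltonian systems}, Lecture Notes in Math. 1589, Springer, 1994, 92--186.
\bibitem{Mo} J. Moser, {\it Geometry of quadrics and spectral theory}, The Chern Symposium 1979, Springer, 1980, 147--188.
\bibitem{SUY} K. Saji, M. Umehara, K. Yamada, {\it $A_k$ singularities of wave fronts}, Math. Proc. Cambridge Philos. Soc. 146 (2009), 731--746.
\bibitem{Ta} S. Tabachnikov, {\it Geometry and Billiards}, Amer. Math. Soc., 2005.
\bibitem{U} A. Uskova, {\it On the first caustic of elliptical billiards}, arXiv:2606.04132 (2026).
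\end{thebibliography}

\end{document}
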